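# Optimising Trade-offs with Templates: GSP Auctions with Dominant Strategies

Claude

*Autonomous unpublished manuscript*

## Abstract

Bachrach, Ceppi, Kash, Key and Kurokawa showed that when a platform chooses among page layouts (templates), natural extensions of the generalized second price (GSP) auction can have no symmetric equilibrium, or arbitrarily inefficient ones. They asked whether another extension has approximately optimal equilibria.

We show that one does, for every set of templates, and that it even has dominant strategies. Each advertiser pays exactly the minimum bid that retains her slot effect, and her dominant strategy is to round her value down to an announced grid. For independent values, any truthful auction can be converted into such a GSP auction while keeping 52% of its revenue, 52% of its welfare and 72% of its clicks simultaneously. Without priors we obtain 52% of the optimal welfare. These guarantees are in expectation and can be made to hold in every equilibrium. The loss in revenue and welfare vanishes as the advertisers' share of the surplus tends to zero.

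We also show that some loss is unavoidable, and that the loss is unbounded if the dominant strategy must be truthful bidding.

**Keywords:** sponsored search; generalized second price; templates; dominant strategies; trade-offs

## 1. Introduction

An ad platform has to balance its own revenue against the interests of advertisers and users. If it may charge any prices it likes, the way to do so is understood. It maximizes a weighted sum of virtual value, value and clicks, and charges the payments that make this allocation truthful. This works even when the page can be laid out in many ways, with text ads, images and product blocks competing for space [Bachrach et al. 2014].

Sponsored search, however, grew up around GSP, in which an advertiser pays the least she could have bid without losing her slot. For a single list of slots this causes little difficulty, because an equilibrium of GSP reproduces the truthful outcome [Edelman et al. 2007; Varian 2007]. With several templates the equivalence fails. Bachrach et al. gave examples with no symmetric equilibrium and examples with arbitrarily poor ones. They closed by asking whether a different generalization could have optimal or approximately optimal equilibria.

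Their examples select the allocation that would be optimal if bids were values. In this paper we keep the GSP payment rule and redesign the allocation rule.

### 1.1 Our Contribution

We begin by asking when the outcome of a truthful auction can be sold at GSP prices (Section 3). An advertiser's truthful price per click is usually *below* the value at which she qualifies for her slot. A GSP auction can charge this price only by moving the qualifying threshold down to it. If advertisers bid on a geometric grid, the gaps in the grid leave room to move thresholds without changing the allocation at grid bids. Each advertiser then faces the menu of a truthful auction, so bidding on the grid is indeed optimal for her, whatever the others bid. It suffices that every improvement in her slot effect at least doubles it, and we can arrange this by rounding slot effects too.

Next, we use this to optimize trade-offs (Section 4). For any templates and independent values, every truthful auction can be replaced by a GSP auction with dominant strategies. The replacement keeps a fraction $1/(2\ln 2)^2>0.52$ of both revenue and welfare, and a fraction $1/(2\ln 2)>0.72$ of clicks. Thus GSP approximates the entire Pareto surface of the three stakeholders. For welfare alone, no prior is needed. A small perturbation makes the strategies strictly dominant, so that the equilibrium is unique with no restriction on overbidding. If advertisers keep at most a $\delta$ share of the welfare in the truthful auction, the guarantee for revenue and welfare improves to $1-3\sqrt\delta$.

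Finally, we examine what cannot be improved (Section 5). If truthful bidding must be an equilibrium, GSP can be limited to an $O(\log\log k/\log k)$ fraction of the optimum on a single template with $k$ slots. Our equilibria need not be envy-free, and requiring this of a deterministic prior-free auction with dominant strategies costs a factor of $\ln k$. Some constant loss is necessary for dominant strategies even with two slots. For a fixed prior-free rule, the best welfare guarantee lies between $1/4$ and $1-1/e$.

### 1.2 Related Work

The closest work is that of Bachrach et al. [2014], whose model we use. Their positive results for multiple templates cover the image/text allocation rule of Goel and Khani [2014], whose welfare guarantee is logarithmic, and a restricted family of templates with no approximation guarantee. Cavallo and Wilkens [2014] study GSP with non-separable click probabilities.

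For classical GSP, Caragiannis et al. [2015] bound the pure price of anarchy by $1.282$ and the Bayesian one by $2.927$. For rich ads under a knapsack constraint, Aggarwal et al. [2022] obtain bounds of $6$ and $6/(1-1/e)$ with GSP prices. Their rule runs in polynomial time and lets advertisers withhold ad formats, which we do not model. Both papers assume no overbidding, and neither gives dominant strategies. Dütting and Kesselheim [2015] and Hartline and Taggart [2019] study the analogous design problem for pay-your-bid prices. Feng and Hartline [2018] exhibit a different setting in which non-truthful mechanisms outperform truthful ones.

Wilkens et al. [2017] show that the general GSP price used here is truthful for value maximizers. They also show that well-separated click probabilities make bidders with a return-on-investment constraint act as value maximizers, and Cavallo et al. [2017] observe that small steps in the allocation cause GSP to overcharge. These observations are the nearest precursors of our use of separated slot effects. Our advertisers are ordinary profit maximizers. Lv et al. [2022] and Xu et al. [2024] accommodate both kinds of bidder in position auctions by changing the payment rule.

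We borrow several tools. Randomly shifted geometric rounding appears in Goldberg and Hartline [2003], resampling values within intervals in Hartline and Lucier [2010], and dominant strategies with coarse bids in Blumrosen et al. [2007]. Creating strict incentives through a rare side lottery is standard in implementation theory [Abreu and Matsushima 1992]. To our knowledge, using the gaps of a bid grid to make GSP prices equal truthful prices is new.

## 2. Preliminaries

There are $n$ advertisers, partitioned into classes. Our notation is as follows.

- $t_i\ge0$, $b_i\ge 0$ and $w_i>0$ are the value per click (type), bid and ad effect of advertiser $i$.
- A *template* is a finite list of slots, each with a class and a slot effect in $[0,1]$. There are finitely many templates. An *assignment* picks a template and puts some advertisers in distinct slots of their own classes. Every advertiser has a positive slot effect in some assignment.
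- $\mathcal F\subseteq[0,1]^n$ is the set of vectors of expected slot effects obtainable from a template and a random assignment within it.
- An advertiser with expected slot effect $a_i$ and price per click $p_i$ has utility $w_ia_i(t_i-p_i)$.
- Revenue is $\sum_i w_ia_ip_i$, welfare is $\sum_i w_ia_it_i$, and click yield is $\sum_i w_ia_i$. For $\alpha,\beta,\gamma\ge0$, the objective $OBJ$ is the expectation of $\alpha\,\text{revenue}+\beta\,\text{welfare}+\gamma\,\text{click yield}$.
- $OPT(t)=\max_{a\in\mathcal F}\sum_i w_ia_it_i$.

Since an ad can be withheld with any probability, $\mathcal F$ is closed under decreasing coordinates. Apart from Theorem 4.6, our positive results use only this property and compactness. They therefore also cover overlapping classes and non-separable click probabilities. Our negative results also hold if $\mathcal F$ is replaced by its convex hull.

An allocation rule is *monotone* if each advertiser's coordinate is non-decreasing in her own report.

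**Definition 2.1.** A *GSP auction* is a monotone rule $a:\mathbb R_{\ge0}^n\to\mathcal F$ with prices per click
$$p_i(b)=\inf\{z\ge0: a_i(z,b_{-i})=a_i(b)\}.$$

This is the template-considerate payment rule of Bachrach et al., with a slot identified by its expected effect, as in Wilkens et al. [2017] and Aggarwal et al. [2022].

A strategy $\sigma_i$ maps advertiser $i$'s type to a bid. It is *dominant* if $\sigma_i(t_i)$ is a best response to every $b_{-i}$. A profile of strategies is an *ex post equilibrium* if $\sigma(t)$ is a Nash equilibrium for every type profile $t$. Dominant strategies form an ex post equilibrium.

We use two kinds of randomization over GSP auctions, both independent of the types. *Public parameters* are drawn and announced before bidding. In a *randomized GSP auction*, a GSP auction is drawn after the bids are placed, and advertisers maximize expected utility.

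A *truthful auction* is a monotone rule $x:\mathbb R_{\ge0}^n\to\mathcal F$ in which advertiser $i$ pays $w_iP_i(t)$ in expectation, where
$$P_i(t)=t_ix_i(t)-U_i(t),\qquad U_i(t)=\int_0^{t_i}x_i(s,t_{-i})\,ds. \tag{1}$$
By Myerson [1981], reporting $t_i$ is then dominant, and no individually rational truthful payments for $x$ are larger. A rule defined on a product of compact intervals extends to this domain: clamp reports to their intervals, and give nothing to an advertiser who reports below hers.

Writing $\tau(\ell)=\inf\{s:x_i(s,t_{-i})>\ell\}$ and exchanging the order of integration gives
$$P_i(t)=\int_0^{x_i(t)}\tau(\ell)\,d\ell. \tag{2}$$

A *grid* with ratio $\lambda>1$ and offset $\theta$ is the set $G=\{0\}\cup\{\lambda^{j+\theta}:j\in\mathbb Z\}$. We write $\lfloor\cdot\rfloor_G$ and $\lceil\cdot\rceil_G$ for rounding down and up to $G$, coordinatewise on vectors. A *random grid* has ratio $2$ and an offset uniform on $[0,1)$. For a random grid and every $u\ge0$,
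$$\mathbb E\lfloor u\rfloor_G=u\int_0^1 2^{-s}\,ds=\kappa u,\qquad \kappa=\frac1{2\ln2}=0.7213\ldots \tag{3}$$

## 3. Truthful Outcomes at GSP Prices

We first record the constraints that GSP prices place on an ex post equilibrium.

**Lemma 3.1.** *Let $\sigma$ be an ex post equilibrium of a GSP auction. Fix $i$ and $t_{-i}$, and let $x(v)$ and $\pi(v)$ be the slot effect and price of $i$ when her type is $v$. Then:*

1. *$x(v)(v-\pi(v))\ge\max\{0,\;x(v')(v-\pi(v'))\}$ for all $v,v'$, and $x$ is non-decreasing;*
2. *$\pi(v)\le\sigma_i(v)$;*
3. *if $x(v')<x(v)$, then $\sigma_i(v')\le\pi(v)$.*

*Proof.* Type $v$ can bid $0$ or $\sigma_i(v')$, which gives the inequality in part 1. Adding the inequalities for $v$ and $v'$ gives $(v-v')(x(v)-x(v'))\ge0$. Part 2 is immediate from Definition 2.1. For part 3, monotonicity implies that every bid obtaining $x(v)$ exceeds $\sigma_i(v')$. ∎

So the price of an improvement must lie between the bids of the types that obtain it and the bids of those that do not. When bids form a grid, this condition is also sufficient.

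Let $G$ be a grid with ratio $\lambda$ and let $y:G^n\to\mathcal F$ be monotone. Then $t\mapsto y(\lfloor t\rfloor_G)$ defines a truthful auction. Suppose that $i$'s type rounds down to $g$ and the other types round down to $h$. By (1), her price per click in this auction is
$$q_i(g,h)=g-\frac{1}{y_i(g,h)}\int_0^g y_i(\lfloor s\rfloor_G,h)\,ds,$$
where we set $q_i=0$ if $y_i=0$. We have $0\le q_i(g,h)\le g$. For fixed $h$, this price depends on $g$ only through $y_i(g,h)$.

**Definition 3.2.** The rule $y$ is *steep* if $q_i(g,h)\ge g/\lambda$ whenever $g>0$ and $y_i(g,h)>y_i(g/\lambda,h)$.

**Theorem 3.3.** *If $y$ is monotone and steep, there is a GSP auction in which bidding $\lfloor t_i\rfloor_G$ is dominant. At these bids, its allocation and payments equal those of the truthful auction $t\mapsto y(\lfloor t\rfloor_G)$.*

*Proof.* Given $b$ and $i$, put $g=\lceil b_i\rceil_G$ and $h=\lceil b_{-i}\rceil_G$, and define
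$$a_i(b)=\begin{cases}y_i(g,h)&\text{if } b_i=g\text{ or }b_i>q_i(g,h),\\ y_i(g/\lambda,h)&\text{otherwise.}\end{cases} \tag{4}$$
Since $a(b)\le y(\lceil b\rceil_G)$ coordinatewise, $a(b)\in\mathcal F$. The rule $a$ is monotone and agrees with $y$ on $G^n$.

Fix any $b_{-i}$ and suppress $h$. Every bid of $i$ obtains an effect $\ell=y_i(g')$ for some $g'\in G$. We claim that its GSP price is $q_i(g')$. There are two cases.

- Suppose some $g>0$ in $G$ has $y_i(g/\lambda)<y_i(g)=\ell$. Steepness gives $g/\lambda\le q_i(g)\le g$. By (4), bids below $q_i(g)$ obtain less than $\ell$, while the bid $g$ and all bids in $(q_i(g),g)$ obtain $\ell$. The GSP price is therefore $q_i(g)=q_i(g')$.
- Otherwise, either $g'=0$ or $y_i$ equals $\ell$ at every positive grid point up to $g'$. Then the GSP price and $q_i(g')$ are both zero.

Thus the pairs of effect and price available to $i$ are exactly $\{(y_i(g),q_i(g)):g\in G\}$. This is her menu in the truthful auction when the others report $h$. Truthfulness says that the pair indexed by $\lfloor t_i\rfloor_G$ is optimal for her, and she obtains it by bidding $\lfloor t_i\rfloor_G$. ∎

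Bids are not restricted to the grid, and the strategy is optimal against off-grid bids too. The next lemma gives a simple way to obtain steepness.

**Lemma 3.4.** *Let $\lambda=2$. If $y$ is monotone and $y_i(g,h)>y_i(g/2,h)$ always implies $y_i(g,h)\ge2y_i(g/2,h)$, then $y$ is steep.*

*Proof.* At such a step, the integrand in the definition of $q_i(g,h)$ is at most $y_i(g,h)/2$ on $[0,g)$. Hence $q_i(g,h)\ge g/2$. ∎

For example, let the positive grid points be the powers of two. Suppose that, given the other bids, $y$ awards effect $1/2$ from grid point $2$ onward and effect $1$ from grid point $8$ onward. The truthful prices per click are $2$ and $5$, so (4) moves the second threshold from $8$ down to $5$. An advertiser with value $9$ bids $8$ and buys the better slot at price $5$. One with value $7$ bids $4$ and earns $2.5$, whereas bidding her value would earn $2$.

## 4. Optimizing Trade-offs with GSP

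### 4.1 All Three Objectives

We now convert an arbitrary truthful auction into a steep rule. No regularity assumption is needed.

**Theorem 4.1.** *Fix any set of templates, independent types with finite means, and any truthful auction $x$. There is a GSP auction with public parameters, including a grid $G$, in which bidding $\lfloor t_i\rfloor_G$ is dominant for every draw of the parameters. In expectation over types and parameters, each advertiser*

- *receives exactly $\kappa>0.72$ times her clicks under $x$;*
- *contributes at least $\kappa^2>0.52$ times her welfare under $x$; and*
- *pays at least $\kappa^2$ times her payment under $x$.*

*The expected number of ads shown is at most that under $x$.*

*Proof.* Draw independent random grids $G$, for bids, and $H$, for slot effects. Then, independently for each $i$ and $g\in G$, draw a representative $r_i(g)$ from the distribution of $t_i$ conditioned on $\lfloor t_i\rfloor_G=g$. If this event has probability zero, set $r_i(g)=g$. Define
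$$z(g_1,\dots,g_n)=x\big(r_1(g_1),\dots,r_n(g_n)\big),\qquad y=\lfloor z\rfloor_H.$$
Since $\lfloor r_i(g)\rfloor_G=g$, each $r_i$ is increasing. Hence $y$ is monotone, and it is feasible because $y\le z$. Distinct positive elements of $H$ differ by a factor of at least $2$, so $y$ is steep by Lemma 3.4. We run the GSP auction of Theorem 3.3.

Put $t_i'=r_i(\lfloor t_i\rfloor_G)$. Conditional on $G$ and $H$, the vector $t'$ has the same distribution as $t$. In particular, $t'$, $G$ and $H$ are independent. We consider each quantity in turn.

1. *Clicks and impressions.* Advertiser $i$ receives effect $\lfloor x_i(t')\rfloor_H$, whose expectation is $\kappa\,\mathbb E[x_i(t)]$ by (3). The outcome is obtained from $x(t')$ by withholding ads, so the expected number of ads does not increase.

2. *Welfare.* Since $t_i\ge\lfloor t_i\rfloor_G=\lfloor t_i'\rfloor_G$,
$$\mathbb E\big[t_i\lfloor x_i(t')\rfloor_H\big]\ge\mathbb E\big[\lfloor t_i'\rfloor_G\lfloor x_i(t')\rfloor_H\big]=\kappa^2\,\mathbb E[t_ix_i(t)].$$

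3. *Revenue.* The payment (1) is linear in the allocation rule. Averaging over $H$ therefore gives $\kappa$ times the payment of the rule $t\mapsto z(\lfloor t\rfloor_G)$. Under that rule, the allocation of $i$ as a function of her report $s$ is $x_i(r_i(\lfloor s\rfloor_G),t'_{-i})$.

   Let $\tau(\ell)=\inf\{s:x_i(s,t'_{-i})>\ell\}$. If a report $s$ obtains more than $\ell$ under the new rule, then $r_i(\lfloor s\rfloor_G)\ge\tau(\ell)$. Rounding both sides down gives $s\ge\lfloor s\rfloor_G\ge\lfloor\tau(\ell)\rfloor_G$. By (2), her payment under this rule is at least
   $$w_i\int_0^{x_i(t')}\lfloor\tau(\ell)\rfloor_G\,d\ell.$$
   Conditional on $t'$, this has expectation $\kappa w_iP_i(t')$ by (2) and (3). Her expected payment in the GSP auction is thus at least $\kappa^2w_i\,\mathbb E[P_i(t)]$. ∎

The priors are used only to choose the representatives. The strategies remain dominant if the priors are wrong or unknown to the advertisers.

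**Corollary 4.2.** *For independent types with finite means and any $\alpha,\beta,\gamma\ge0$, some fixed GSP auction with dominant strategies achieves at least $\kappa^2$ times the $OBJ$ of an optimal truthful auction.*

*Proof.* Apply Theorem 4.1 to that auction, and fix a draw of the parameters for which $OBJ$ is at least its average. ∎

### 4.2 Welfare Without Priors

For welfare, the counterexamples of Bachrach et al. can be avoided with no distributional information.

**Theorem 4.3.** *For every set of templates there is a prior-free GSP auction with public parameters in which bidding $\lfloor t_i\rfloor_G$ is dominant. At every type profile $t$, its welfare is at least $\kappa^2\,OPT(t)$ in expectation, and at least $OPT(t)/4$ for every draw.*

*Proof.* Draw independent random grids $G$ and $H$. For $g\in G^n$, let $z(g)$ maximize $\sum_iw_ig_iz_i$ over $\mathcal F$. Adding the optimality inequalities at two profiles that differ in one coordinate shows that $z$ is monotone. By Lemma 3.4, $y=\lfloor z\rfloor_H$ is steep, so Theorem 3.3 applies.

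Let $x^*$ attain $OPT(t)$ and put $g=\lfloor t\rfloor_G$. Averaged over $H$, the welfare is
$$\kappa\sum_iw_it_iz_i(g)\ \ge\ \kappa\sum_iw_ig_iz_i(g)\ \ge\ \kappa\sum_iw_ig_ix_i^*.$$
Averaging the last expression over $G$ gives $\kappa^2\,OPT(t)$. For fixed grids, each of the two roundings loses at most a factor of $2$. ∎

If exact optimization is intractable, $z$ may be any monotone approximation algorithm. The guarantees are then multiplied by its approximation ratio.

### 4.3 Uniqueness of Equilibrium

Weakly dominant strategies leave room for other equilibria, as they do in VCG. We can remove these without leaving the GSP format.

**Theorem 4.4.** *Let $0<\varepsilon<1$. The auctions of Theorems 4.1 and 4.3 can be turned into randomized GSP auctions in which $\lfloor t_i\rfloor_G$ is the unique best response to every $b_{-i}$, unless $t_i$ is a positive point of $G$. The lower bounds on expected revenue, welfare and clicks are multiplied by $1-\varepsilon$.*

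*Proof.* With probability $1-\varepsilon$, run the original auction. Otherwise, independently draw a uniformly random advertiser $i$, a positive $g\in G$ from a distribution of full support, and $u$ uniform on $(0,1/2)$. Let $s_i>0$ be a slot effect available to $i$. Show only $i$, with effect $s_i$ if $b_i>(1-u)g$ and effect $us_i$ otherwise.

The GSP prices of these two options are $(1-u)g$ and $0$. The utility of the first minus that of the second is $w_is_i(1-u)(t_i-g)$. Since the threshold lies in $(g/2,g)$, the bid $\lfloor t_i\rfloor_G$ selects the first option exactly when $t_i\ge g$. It is therefore optimal in every realization.

For any other bid $b_i$, the threshold falls strictly between $b_i$ and $\lfloor t_i\rfloor_G$ with positive probability. In that event $b_i$ selects the other option, which is strictly worse because $t_i\ne g$. ∎

A type is a positive point of the random grid with probability zero. Hence every Nash, Bayes–Nash or coarse correlated equilibrium of the announced auction uses the bids $\lfloor t_i\rfloor_G$ almost surely. With $\varepsilon=1/2000$, the guarantees $0.52$ and $0.72$ hold in all of them.

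### 4.4 Competitive Markets

When competition keeps prices close to values, thresholds need to move only slightly, and a fine grid suffices.

**Theorem 4.5.** *In the setting of Theorem 4.1, let $W>0$ be the expected welfare of $x$. Suppose that the advertisers' total expected utility under $x$ is at most $\delta W$, where $\delta>0$. Then a GSP auction with public parameters and dominant strategies has expected revenue, and hence expected welfare, at least $(1-3\sqrt\delta)W$.*

*Proof.* Let $\varepsilon=\sqrt\delta$ and fix a grid $G$ with ratio $\lambda=1+\varepsilon$. Define $r_i$, $z$ and $t'$ as in Theorem 4.1, and fix a positive grid point $g_0$.

For each $i$ and each profile $h$ of the others, we define $y(g)=y_i(g,h)$ from $z(g)=z_i(g,h)$. Write $I(g)=\int_0^gy(\lfloor s\rfloor_G)\,ds$, which depends only on grid points below $g$. Set $y(g)=0$ for $g<g_0$. For $g\ge g_0$, in increasing order, set
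$$y(g)=\begin{cases}z(g)&\text{if }I(g)\le \varepsilon g\,z(g)/\lambda,\\ y(g/\lambda)&\text{otherwise.}\end{cases}$$
Then $y\le z$ and $y$ is monotone. At each increase the price is at least $g-\varepsilon g/\lambda=g/\lambda$. So $y$ is steep and Theorem 3.3 applies.

Now let $(g,h)=\lfloor t\rfloor_G$ with $g\ge g_0$, and write $U=U_i(t')$. Since $y(\lfloor s\rfloor_G)\le x_i(\lambda s,t'_{-i})$ and $g\le t_i'$, we have $I(g/\lambda)\le U/\lambda$. Consequently,
$$I(g)\le\frac{U+\varepsilon g\,y(g)}{\lambda}. \tag{5}$$
We also have $g\,y(g)\ge g\,z(g)-U/\varepsilon$. This is trivial in the first case of the definition, and in the second it follows from (5). Using (5) again, the payment of $i$ divided by $w_i$ is
$$g\,y(g)-I(g)\ \ge\ \frac{g\,y(g)-U}{\lambda}\ \ge\ \frac{g\,z(g)}{\lambda}-\frac U\varepsilon\ \ge\ \frac{t_i'x_i(t')}{\lambda^2}-\frac{U_i(t')}\varepsilon.$$
Types below $g_0$ pay zero. Multiply by $w_i$, sum over $i$ and take expectations. As $g_0\to0$, the resulting lower bound on revenue tends to at least $W/\lambda^2-\delta W/\varepsilon$. This exceeds $(1-3\varepsilon)W$, so a sufficiently small $g_0$ proves the claim. ∎

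### 4.5 Whole Slots

Rounding slot effects means that an ad is sometimes withheld at random. The existence of approximately efficient equilibria does not depend on this.

**Theorem 4.6.** *For every set of templates there is a prior-free GSP auction with public parameters and dominant strategies that, given the parameters, always outputs a deterministic assignment. Each winner pays the minimum bid needed to keep the same slot in the same template. Under these strategies, expected welfare is at least $OPT(t)/(3\ln2\ln6)>0.26\,OPT(t)$.*

*Proof.* Draw a random grid $G$ and an independent $\eta$ uniform on $[0,1)$. Call a slot *usable* if its effect lies in $[6^{j+\eta},3\cdot6^{j+\eta}]$ for some integer $j$, and give it score $6^{j+\eta}$. Other slots, and not being shown, have score zero. The expected score of a slot with effect $s$ is
$$s\int_0^{\log_63}6^{-u}\,du=\frac{2s}{3\ln6}.$$

At $g\in G^n$, choose an assignment to usable slots that maximizes $\sum_iw_ig_i\,\text{score}_i$, breaking ties by a fixed order on assignments. Let $y(g)$ be its vector of slot effects.

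When $g_i$ rises, the score of $i$ cannot fall. If it is unchanged, both chosen assignments are optimal at both profiles, so they are the same assignment. If it rises, her slot effect at least doubles. Thus $y$ is monotone and steep. Moreover, given the other bids, her effect determines her slot and template.

Use (4), except that $i$ receives nothing if any *other* bid is off the grid. If all bids are on the grid, the outcome is the chosen assignment. Otherwise at most one advertiser is shown, and we put her in the slot corresponding to her effect. Each advertiser faces either the menu of Theorem 3.3 or no slots at all, so bidding $\lfloor t_i\rfloor_G$ is still dominant.

Welfare at these bids is at least the maximized sum. That sum is at least its value at an efficient assignment with the ads in unusable slots removed. The latter has expectation $\kappa\cdot\frac{2}{3\ln6}\,OPT(t)$, as claimed. ∎

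## 5. Limits of GSP

Throughout this section all ad effects equal $1$, and $H_k=\sum_{j\le k}1/j$.

### 5.1 Truthful Bidding

The revelation principle does not preserve GSP prices. Our first negative result shows that it is essential to let advertisers shade their bids.

**Theorem 5.1.** *For all large $k$ there is a single template with $k$ slots, and $k$ advertisers with i.i.d. regular values, with the following property. Any GSP auction in which truthful bidding is an ex post equilibrium obtains, in that equilibrium, at most a fraction $e\ln H_k/H_k$ of the optimal expected welfare and of the optimal expected revenue.*

*Proof.* Let $d=\ln H_k>1$ and $1/d+1/q=1$. Slot $j$ has effect $j^{-1/d}$, and $\Pr[t_i>v]=v^{-q}$ for $v\ge1$.

Fix $t_{-i}$, let $x(v)$ be the effect that $i$ obtains with bid $v$, and let $\tau_i=\inf\{v\ge1:x(v)>0\}$. We claim that $x$ is constant on $(\tau_i,\infty)$. If not, choose $\tau_i<u<v<v'$ with $x(v)<x(v')$. The price of the effect $x(v')$ is at least $v$. Types arbitrarily close to that price obtain this effect, and so have utility arbitrarily close to zero. Bidding $u$ would give them at least $x(u)(v-u)>0$, a contradiction.

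Conditional on $t_{-i}$, advertiser $i$ therefore receives a fixed effect $\ell_i$ with probability $Q_i=\tau_i^{-q}$, and otherwise nothing. Her conditional expected welfare is $d\,\ell_iQ_i^{1/d}$. By convexity, every feasible vector satisfies $\sum_ia_i^d\le H_k$. Hence $\sum_i\mathbb E[\ell_i^dQ_i]\le H_k$, and Jensen's inequality bounds the expected welfare by
$$d\,k\,(H_k/k)^{1/d}=e\,d\,k^{1/q}.$$

The $j$th highest value is the $(-1/q)$th power of a uniform order statistic with mean $j/(k+1)$. By convexity its expectation is at least $(k/j)^{1/q}$. The optimal expected welfare is thus at least $k^{1/q}H_k$, which proves the welfare claim.

The virtual value of $v$ is $v/d$. By Myerson's revenue identity, every individually rational truthful auction has expected revenue at most $1/d$ times its expected welfare. Equality holds for the efficient auction with reserve $1$. The revenue claim follows. ∎

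### 5.2 Symmetric Equilibria

A Nash equilibrium is *symmetric* if no advertiser prefers the slot and price of another advertiser in her class. This refinement was introduced to select among the many equilibria of GSP. Theorem 4.4 makes such a selection unnecessary, and imposing it can be costly. The proof below adapts the harmonic-value argument of Dütting, Gkatzelis and Roughgarden [2014] for deferred-acceptance auctions.

**Theorem 5.2.** *Consider two classes of $k$ advertisers and two templates, each giving $k$ slots of effect $1$ to one class. Suppose a GSP auction outputs deterministic assignments and has an ex post equilibrium that is symmetric at every type profile. Then the worst-case ratio of its welfare in this equilibrium to $OPT(t)$ is at most $1/H_k$.*

*Proof.* Give each class the values $1,1/2,\dots,1/k$. If nobody is shown, we are done. Otherwise, say class $A$ is shown. By symmetry its winners pay a common price $\pi$. Let $m$ be the number of advertisers in $A$ with value at least $\pi$, so that $m\pi\le1$.

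Fix $\varepsilon>0$. One at a time, lower each value in $A$ that exceeds $\pi+\varepsilon$ to $\pi+\varepsilon$. Just before her value is lowered, the advertiser must be winning, since otherwise she would envy a winner. The other bids do not change, so she still wins at price $\pi$ afterwards. Hence $A$ remains shown at the common price $\pi$ throughout.

At the end there are at most $m$ winners, each with value at most $\pi+\varepsilon$. Welfare is at most $1+k\varepsilon$, whereas the other class is worth $H_k$. Let $\varepsilon\to0$. ∎

For these templates VCG is itself a GSP auction, so the entire loss is due to symmetry.

### 5.3 Some Loss Is Necessary

Our last two results show that the constants in Section 4 cannot be replaced by $1-\varepsilon$. The first allows both priors and randomization.

**Theorem 5.3.** *There is an instance with one template, two slots and three independent advertisers in which every ex post equilibrium of every randomized GSP auction loses a fixed positive fraction of the optimal expected welfare.*

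*Proof.* Use the following setup.

- The slot effects are $1$ and $1/2$.
- The type $t_1$ is uniform on $\{1,10,12,14\}$, $t_2=13$, and $t_3$ is uniform on $\{0,11\}$.

Let $X(t_1,t_3)$ be the effect given to advertiser 1, a random variable depending on the auction drawn. At each profile, the efficient assignment stays efficient if $t_1$ changes by $\pm1$. The welfare loss is therefore at least the distance of $X$ from its efficient value. Suppose the expected loss is below $1/40$ at all eight profiles.

When $t_3=11$, the efficient effects of types $10$ and $12$ are $0$ and $1/2$. Type $10$ cannot gain by imitating type $12$, and prices never exceed bids, so
$$(10-\sigma_1(12))\,\mathbb E X(12,11)\le10\,\mathbb EX(10,11)\le1/4.$$
Since $\mathbb EX(12,11)\ge19/40$, we get $\sigma_1(12)>9.4$.

When $t_3=0$, the efficient effects of types $1$, $12$ and $14$ are $1/2$, $1/2$ and $1$. The event $X(12,0)\ge X(14,0)$ requires the two distances to sum to at least $1/2$. By Markov's inequality it has probability at most $1/10$. Outside this event, type $14$ pays at least $\sigma_1(12)$ per click. Her utility is thus at most $0.9\cdot4.6+0.1\cdot14<6$.

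Type $1$ has non-negative utility, so by imitating her, type $14$ would obtain at least $13\cdot19/40>6$. This is a contradiction. Hence the expected loss is at least $1/320$. ∎

For a fixed prior-free rule we can prove a much stronger bound, to be compared with the guarantee of $1/4$ in Theorem 4.3.

**Theorem 5.4.** *For every $c>1-1/e$ there is a set of templates for which no GSP auction has an ex post equilibrium with welfare at least $c\cdot OPT(t)$ at every type profile.*

The proof is in Appendix A.

## 6. Discussion

We have shown that GSP prices are compatible with arbitrary templates, with a unique equilibrium in dominant strategies, and with a constant approximation to any trade-off among the platform, the advertisers and the users. To obtain this we changed the allocation rule, even for a single template. That is unavoidable, since classical GSP has no dominant strategies [Edelman et al. 2007].

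Several questions remain. First, what are the optimal constants? Our upper and lower bounds do not match. Second, our guarantees concern equilibrium play. An advertiser who bids between grid points is rounded up in the allocation of the others, and may displace them without receiving the space herself. Can one GSP auction have dominant strategies for profit maximizers and also guarantee a constant fraction of welfare when value maximizers take part? Finally, can the construction be extended to advertisers who choose which ad formats to supply?

## Appendix A. Proof of Theorem 5.4

Competition within a class forces bids to be high. High bids force the allocation to rise in large steps, and large steps waste slots whose effects are finely spaced.

We may assume $c<1$. Choose $1-1/e<c_1<c_2<c$, and then choose the following in order.

- A large integer $D$, and $J=D^2$.
- A number $\mu>1$ and an integer power $M>D^2$ of $\mu$ with $(\mu-1/M)/(\mu-c_1)\ge e$. These exist because $1/(1-c_1)>e$.
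- Values $v_j=M^j$ and effects $s_j=e^{(j-J)/D}$. Let $f_j=C/(v_js_j)$ for $1\le j\le J$, with $C$ chosen so that $\sum_jf_j=1$. Let $V$ be the set of integer powers of $\mu$ in $[1,v_J]$.
- A large integer $m$, and then a large integer $N$.

There are $m$ classes of $N$ advertisers each. Form a list of $m$ slot effects with $\lfloor mf_j\rfloor$ copies of $s_j$ for each $1\le j\le J$, padded with zeros. The templates are all the ways of giving one entry of this list to each class. For large $m$, the list contains $s_J=1$.

Suppose that some GSP auction has an ex post equilibrium $\sigma$ with the stated guarantee.

**Step 1: each class has an advertiser $i$ with $\sigma_i(v)\ge c_1v$ for all $v\in V$.**

Fix a class and give all other classes value zero. For each $v\in V$, consider the profile in which all $N$ members have value $c_2v$. Their effects sum to at most $1$ at each of these profiles. So some member $i$ receives at most $|V|/N$ at all of them.

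At the profile for $v$, raise her value to $v$. Let $x'$ and $\pi'$ be her new effect and price. The guarantee requires $x'v+(1-x')c_2v\ge cv$, so $x'\ge c-c_2$. By Lemma 3.1(1),
$$x'(c_2v-\pi')\le c_2v|V|/N.$$
For large $N$ this gives $\pi'\ge c_1v$, and Lemma 3.1(2) gives $\sigma_i(v)\ge c_1v$. Fix one such advertiser in each class and call her *special*.

**Step 2: the allocation of a special advertiser rises in large steps.**

Fix the other types, and let $\xi_j$ be her effect at type $v_j$. The sequence $\xi_j$ is non-decreasing. We claim that, for $2\le j<J$,
$$\xi_{j+1}>\xi_j\quad\Longrightarrow\quad \xi_{j+1}\ge e\,\xi_{j-1}. \tag{6}$$
Indeed, her effect increases between $v$ and $\mu v$ for some $v\in V\cap[v_j,v_{j+1})$. By Step 1 and Lemma 3.1(3), type $\mu v$ pays at least $c_1v$ per click. Her utility is thus at most $\xi_{j+1}(\mu-c_1)v$. Imitating type $v_{j-1}\le v/M$, whose utility is non-negative, would give her at least $\xi_{j-1}(\mu-1/M)v$. The choice of $\mu$ and $M$ now gives (6).

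**Step 3: large steps lose a $1/e$ fraction.**

We show that (6) implies
$$\sum_{j=1}^J\frac{\xi_j}{s_j}\,\mathbf 1[\xi_j\le s_{j+1}]\ \le\ (1-1/e)J+O(D), \tag{7}$$
with an absolute implied constant. Each term is at most $e^{1/D}$. Call $j$ *flat* if $j\ge2$ and $\xi_j=\xi_{j-1}$.

Indices with $\xi_j\le s_1/D$ contribute at most $J/D=D$ in total. If $j<j'<j''$ are not flat, then (6) gives $\xi_{j''}\ge e\,\xi_{j''-2}\ge e\,\xi_j$. Since $s_1\ge e^{-D}$ and $\xi_j\le1$, only $O(D)$ non-flat indices have $\xi_j>s_1/D$. So the non-flat indices contribute $O(D)$.

Let $A$ be the set of positive values $\xi_j$ at flat indices. Distinct elements of $A$ differ by a factor of at least $e$: apply (6) at the last index at which the smaller one is attained.

Split the indices into $D$ blocks of $D$ consecutive indices. In a given block, let $\zeta$ be the largest element of $A$ not exceeding the block's largest $s_{j+1}$. If there is none, its flat indices contribute nothing. Otherwise, a contributing flat index has $\xi_j\le\zeta$, and it has $\xi_j\le\zeta/e$ if $s_{j+1}<\zeta$. Also $s_{j+1}>\zeta/e$ throughout the block. In both cases,
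$$\xi_j/s_{j+1}\le e^{-u_j},$$
where $u_j\in[0,1)$ is the fractional part of $\ln(s_{j+1}/\zeta)$.

The $D$ numbers $u_j$ are equally spaced modulo $1$. The flat indices of the block therefore contribute at most
$$e^{1/D}\sum_{l=0}^{D-1}e^{-l/D}\le e^{1/D}(1-1/e)(D+1),$$
using $1-e^{-1/D}\ge1/(D+1)$. Summing over the blocks proves (7).

**Step 4: a distribution on which the guarantee fails.**

Give each special advertiser value $v_j$ with probability $f_j$, independently, and give everyone else value zero. Placing advertisers of value $v_j$ in slots of effect $s_j$, the law of large numbers gives
$$\mathbb E\,OPT(t)\ge(1-o(1))\,mCJ\qquad\text{as }m\to\infty.$$

We split the auction's welfare into two parts. First consider advertisers with value $v_j$ and effect at most $s_{j+1}$. Since $f_jv_j=C/s_j$, conditioning on the other types and applying (7) bounds their total expected welfare by $mC\big((1-1/e)J+O(D)\big)$.

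Next consider advertisers with value $v_j$ and effect $a_i>s_{j+1}$. For them, $a_i\le(D+1)(a_i-s_j)$. By convexity, every feasible vector satisfies
$$\sum_i(a_i-s_j)^+\le\sum_{l>j}mf_ls_l\le\frac{mC}{(M-1)v_j}.$$
Multiplying by $(D+1)v_j$ and summing over $j$ bounds their welfare by $(D+1)mCJ/(M-1)$, which is $O(mCJ/D)$.

The expected welfare is thus at most $\big(1-1/e+O(1/D)\big)mCJ$. For large $D$ and then large $m$, this is less than $c\cdot\mathbb E\,OPT(t)$, a contradiction. ∎
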